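\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}
\newcommand{\tU}{\widetilde U}
\newcommand{\st}{\tilde\sigma}
\newcommand{\rt}{\tilde\rho}
\newcommand{\bt}{\tilde\beta}
\newcommand{\tth}{\tilde\theta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Learning the Lorenz parameters from one variable]{Dynamically learning all three parameters of the Lorenz system from one observed variable}
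\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Hudson, Larios, Martinez, Ng and Whitehead proved that nudging recovers the Lorenz parameter $\s$ from observations of $x$, provided that $\rho$ and $\be$ are known and a non-degeneracy condition holds. We show that the same observations recover all three parameters and the full state, for all $\s,\rho,\be>0$ and along every solution on which $x$ is not constant. No solution with constant $x$ determines $\s$, so this range is optimal. The algorithm does not differentiate the data. For a large enough nudging gain it converges from any initial guess, and the convergence is quadratic. It is stable under bounded noise, and a variant recovers the parameters exactly from finitely many samples. We also characterize the solutions along which the original non-degeneracy condition can be met.
\end{abstract}

\maketitle

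{\noindent\small\textbf{Keywords:} parameter estimation, data assimilation, nudging, Lorenz equations, identifiability, persistent excitation}

\section{Introduction}

A model with unknown coefficients can often be calibrated while it runs. One drives a copy of the model toward the observations, as in the nudging algorithm of Azouani, Olson and Titi \cite{AOT}, and corrects the coefficients using the mismatch that remains. Carlson, Hudson and Larios \cite{CHL} proposed such a scheme for the viscosity of a two-dimensional fluid. Carlson, Hudson, Larios, Martinez, Ng and Whitehead \cite{Source} then proved convergence for the Lorenz system \cite{Lorenz}. Their main result, \cite[Theorem 2.2]{Source}, assumes that $x$ is observed and that only $\s$ is unknown. It states that each update halves the error if the denominator of the update formula is at least $\eps$ in modulus and the gain is at least $C\eps^{-2}$. The lower bound on the denominator is a hypothesis, and each further unknown parameter requires a further observed variable.

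These two restrictions recur in later work. Martinez \cite{Martinez} and Biswas and Hudson \cite{BH} proved viscosity recovery under non-degeneracy conditions, and Martinez, Strikwerda and Wan \cite{MSW} recently developed a computable excitation criterion for that problem. The general theory of Martinez, Murri and Whitehead \cite{MMW} assumes identifiability conditions and at least as many observed components as unknowns. Newey, Whitehead and Carlson \cite{NWC} remark that the update appears to converge only under the latter restriction. The convergence proof of Newey and Whitehead \cite{NW} requires the unknowns to occur only in the observed equations. Closest to our setting is the work of Ahmad, Biswas and Hoffman \cite{ABH}, who estimate several Lorenz parameters from partial observations by minimizing a nudging-based cost. They prove well-posedness and local error estimates under non-degeneracy assumptions, and their computations indicate that the cost is not convex.

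The problem has also been studied with adaptive observers. Convergence there usually rests on persistent excitation \cite{LPZ}, which \cite{HAL} deduces from chaotic behavior for one Lorenz observer. Liu, Tang and Kocarev \cite{LTK} designed an observer that uses only $x$ and allows unknowns in all three equations, and supported it by conditional Lyapunov exponents and simulations.

In this article we remove both restrictions. We prove that a certain four-dimensional regression built from $x$ has full rank on every time interval, along every solution with nonconstant $x$, and for all positive parameters. Chaos plays no role, and solutions that converge to an equilibrium are included. We then use the nudged system of \cite{Source} to evaluate this regression without differentiating the data, with an error that is quadratic in the parameter error. This gives an algorithm whose parameter error after $n$ steps is $O(2^{-2^n})$. We also prove results for noisy and for sampled data, two settings that \cite{Source} explores only numerically.

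Several ingredients are classical. Eliminating hidden variables to obtain a linear regression is a standard tool of structural identifiability \cite{LG}, and the Lorenz parameters were computed from $x$ and its derivatives in \cite{SKP}. Removing derivatives by integration goes back at least to Shinbrot \cite{Shinbrot}. We initialize the hidden variables with the direct-replacement system of \cite{HOT}, reuse stored data as in concurrent learning \cite{CJ}, and correct a squared derivative in the manner used for quadratic functionals in statistics \cite{BR}. To our knowledge, the rank theorem for every nonconstant trajectory and the resulting convergence theorems are new.

Section \ref{sect:multi} derives the algorithm, states the theorems, and revisits the update formula of \cite{Source}. Section \ref{sect:proofs} contains the proofs, and Section \ref{sect:conc} lists what remains open.

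\section{Multi-parameter recovery from one variable}\label{sect:multi}

Let $U=(x,y,z)$ solve the Lorenz system
\begin{equation}\label{eq:Lor}
\dot x=\s(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-\be z
\end{equation}
for $t\ge0$, with unknown parameters $\theta=(\s,\rho,\be)\in(0,\infty)^3$. We observe a continuous signal $\xi$, which equals $x$ when the data are exact. Given a guess $\tth=(\st,\rt,\bt)$ and a gain $\mu>0$, the nudged system for $\tU=(\tx,\ty,\tz)$ is
\begin{equation}\label{eq:ng}
\dot{\tx}=\st(\ty-\tx)-\mu(\tx-\xi),\qquad
\dot{\ty}=\rt\tx-\ty-\tx\tz,\qquad
\dot{\tz}=\tx\ty-\bt\tz .
\end{equation}
We write $(u,v,w)=\tU-U$ and $\De\theta=(\De\s,\De\rho,\De\be)=\tth-\theta$.

\subsection{Derivation of the recovery formulas}
Put $X=x^2$ and, where $x\ne0$, $r=\dot x/x$. The equations \eqref{eq:Lor} give
\[
\s z=\s(\rho-1)-(\s+1)r-\dot r-r^2,\qquad \s\dot z+\be\s z=(r+\s)X .
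\]
Eliminating $z$, and writing $\gamma=\s+1+\be$ and $\kappa=\be\s(\rho-1)$, we find
\begin{equation}\label{eq:r}
\ddot r+(2r+\gamma)\dot r+(r+\s)X+\be r^2+\be(\s+1)r-\kappa=0,\qquad \dot X=2rX .
\end{equation}
Multiplication by $2X$ yields an identity valid at all times:
\begin{equation}\label{eq:F}
F_0+\sum_{j=1}^4\Theta_jF_j=0,\qquad \Theta=\big(\s,\ \be,\ \be(\s+1),\ \kappa\big),
\end{equation}
where $F_0=\dddot X+\ddot X+X\dot X-4\frac{d}{dt}\dot x^2-4\dot x^2$ and
\begin{equation}\label{def:F}
F_1=\ddot X+2X^2-4\dot x^2,\qquad F_2=\ddot X-2\dot x^2,\qquad F_3=\dot X,\qquad F_4=-2X .
\end{equation}

We use \eqref{eq:F} on a \emph{window} $I$, that is, a time interval of fixed length $T>0$. When working on one window we translate it to $[0,T]$. Let $\|\cdot\|$ be the norm of $L^2(I)$, let $J\psi(t)=\int_0^t\psi$, and let $\Pi$ be the orthogonal projection onto the complement of the polynomials of degree at most two. For continuous functions $\xi$ and $Q$ define
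\begin{equation}\label{def:b}
\begin{gathered}
b_0=\Pi\big[\xi^2+J\xi^2+\tfrac12J^2\xi^4-4JQ-4J^2Q\big],\qquad
b_1=\Pi\big[J\xi^2+2J^3\xi^4-4J^2Q\big],\\
b_2=\Pi\big[J\xi^2-2J^2Q\big],\qquad b_3=\Pi J^2\xi^2,\qquad b_4=-2\Pi J^3\xi^2 .
\end{gathered}
\end{equation}
If $\xi=x$ and $Q$ is any primitive of $\dot x^2$, then $b_j$ equals $b_j^*:=\Pi J^3F_j$, because $\Pi$ removes the constants of integration. By \eqref{eq:F},
\begin{equation}\label{eq:bstar}
b_0^*+\sum_{j=1}^4\Theta_jb_j^*=0 .
\end{equation}
We measure the conditioning of the computed and exact regressions by
\[
s=\min_{\lambda\in\R^4,\,|\lambda|=1}\Big\|\sum_{j=1}^4\lambda_jb_j\Big\|,\qquad
s^*(I)=\min_{\lambda\in\R^4,\,|\lambda|=1}\Big\|\sum_{j=1}^4\lambda_jb_j^*\Big\| .
\]

The nudged system supplies an approximation to the primitive of $\dot x^2$. Set
\begin{equation}\label{def:Q}
f=\st(\ty-\tx)-\mu\tx,\qquad g=f+\mu\xi=\dot{\tx},\qquad
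Q=2\xi f+\mu\xi^2-J\big(2\xi\dot f+g^2\big).
\end{equation}
Since $\dot f=\st(\rt\tx-\ty-\tx\tz)-(\st+\mu)g$, no derivative of $\xi$ is needed. When $\xi=x$,
\begin{equation}\label{eq:Qdot}
\dot Q=2\dot xg-g^2=\dot x^2-\dot u^2 .
\end{equation}
The defect is the square of a small quantity, which is the source of quadratic convergence.

A \emph{sweep} of a window takes a guess $\tth$ and the data $\xi|_I$, and produces a new guess $\hat\theta$ in three steps.
\begin{enumerate}
\item[(S1)] Among the solutions on $I$ of the linear system
\begin{equation}\label{eq:dr}
\dot{\hat y}=\rt\xi-\hat y-\xi\hat z,\qquad \dot{\hat z}=\xi\hat y-\bt\hat z,
\end{equation}
choose one that minimizes $\|\xi-\xi(0)-\st J(\hat y-\xi)\|$.
\item[(S2)] Solve \eqref{eq:ng} on $I$ from $(\xi(0),\hat y(0),\hat z(0))$, and compute $Q$, $b_0,\dots,b_4$ and $s$.
\item[(S3)] Let $\lambda\in\R^4$ minimize $\|b_0+\sum_j\lambda_jb_j\|$, and set
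\begin{equation}\label{def:update}
\hat\theta=\Big(\lambda_1,\ 1+\frac{\lambda_4}{\lambda_1\lambda_2},\ \lambda_2\Big).
\end{equation}
\end{enumerate}
Steps (S1) and (S3) are linear least-squares problems in two and four unknowns. We take the minimizer of least norm if there are several, and put $\hat\theta=\tth$ if \eqref{def:update} does not define a point of $(0,\infty)^3$.

\medskip
\noindent\textbf{The algorithm.} Fix a tolerance $\eps>0$ and a first guess $\theta_0$, and let $I_n=[nT,(n+1)T]$. At time $(n+1)T$, sweep $I_n$ starting from $\theta_n$.
\begin{itemize}
\item If $s\ge\eps$, the window is \emph{accepted} and $\theta_{n+1}$ is the output of this sweep.
\item Otherwise $\theta_{n+1}$ is the output of a sweep, starting from $\theta_n$, of the last accepted window. If there is none, $\theta_{n+1}=\theta_n$.
\end{itemize}
The running state estimate $\tU$ solves \eqref{eq:ng} on $[0,\infty)$ with $\tth=\theta_n$ on $I_n$. At most two windows of data are stored at any time.

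\subsection{Statements of the main theorems}
The first theorem says that the regression never degenerates.

\begin{Thm}\label{thm:rank}
Let $\s,\rho,\be>0$ and let $U$ be any solution of \eqref{eq:Lor} for which $x$ is not constant. Then $F_1,\dots,F_4$ are linearly independent on every time interval, and $s^*(I)>0$ for every window $I$. Consequently, the restriction of $x$ to any interval determines $\s,\rho,\be$ and $U$.
\end{Thm}

The hypothesis cannot be weakened. If $x$ is constant then $y=x$, so $U$ solves \eqref{eq:Lor} for every value of $\s$. This happens exactly when $U(0)$ lies in the set $Z$ formed by the $z$-axis and the equilibria. The conclusion also fails at $\rho=0$, where $(e^{-\s t},0,0)$ is a solution for every $\be$.

From now on we fix $T>0$ and any $M\ge1$ such that
\begin{equation}\label{cond:M}
\theta,\theta_0\in[1/M,M]^3,\qquad |U(0)|\le M,\qquad |\tU(0)|\le M .
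\end{equation}
The letters $C,c$ denote positive constants depending only on $M$ and $T$. The letter $K$ denotes a constant that may also depend on $\eps$ and $\mu$. All three may change from line to line.

\begin{Thm}\label{thm:main}
There is $C_0=C_0(M,T)$ with the following property. Suppose that $x$ is not constant. Take any $m\ge0$, and choose
\begin{equation}\label{cond:mu}
0<\eps\le\min\{1,\tfrac12s^*(I_m)\},\qquad \mu\ge C_0\,\eps^{-3/2},
\end{equation}
as is possible by Theorem \ref{thm:rank}.
\begin{enumerate}
\item[(i)] If $\xi=x$, then for all $n\ge m$ and $t\ge mT$,
\[
|\theta_{n+1}-\theta|\le\frac{C}{\mu^2\eps^3}|\theta_n-\theta|^2,\qquad
|\theta_n-\theta|\le C\,2^{-2^{n-m}},\qquad
|\tU(t)-U(t)|\le Ce^{-(t-mT)/(4M)} .
\]
\item[(ii)] There is $\de_*=\de_*(M,T,\eps,\mu)>0$ such that, if $\sup|\xi-x|\le\de\le\de_*$, then
\[
\limsup_{n\to\infty}|\theta_n-\theta|+\limsup_{t\to\infty}|\tU(t)-U(t)|\le K\de .
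\]
\item[(iii)] If $U$ does not converge to an equilibrium, then $\limsup_n s^*(I_n)>0$. If $\xi=x$ and $2\eps$ is smaller than this limit superior, infinitely many windows are accepted. In that case $\theta_n\to\theta$ even if old windows are discarded and one sets $\theta_{n+1}=\theta_n$ after each rejection.
\end{enumerate}
\end{Thm}

The tolerance and the gain are fixed once, and nothing is assumed about the later behavior of the solution. Remark \ref{rmk:free} gives a variant that needs no knowledge of $M$, $\eps$ or $C_0$.

Next, suppose that $x$ is known only at the times $0,h,2h,\dots,T$. Let $L$ be piecewise linear interpolation at these nodes, and put $\xi_0=Lx$. Given $\theta_k$ and $\xi_k$, let $\theta_{k+1}$ be the output of a sweep of $I_0$ with guess $\theta_k$ and data $\xi_k$. Let $x_k$ be the first component of the solution of \eqref{eq:Lor} with parameters $\theta_k$ and the initial state used in (S2), and set
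\[
\xi_{k+1}=x_k+L(x-x_k).
\]
This iteration uses only the samples.

\begin{Thm}\label{thm:samples}
Suppose that $x$ is not constant and that \eqref{cond:mu} holds with $m=0$. There is $h_0=h_0(M,T,\eps,\mu)>0$ such that, for $h\le h_0$, the iteration above satisfies $|\theta_k-\theta|\le K2^{-k}$ for all $k$.
\end{Thm}

\subsection{Comparison with the pointwise update}
In \cite{Source} one has $\xi=x$, $\rt=\rho$ and $\bt=\be$. The system \eqref{eq:ng} is run with $\st=\s_n$ on $[t_n,t_{n+1})$, where $t_0=0$, and
\begin{equation}\label{def:old}
\s_{n+1}=\s_n-\mu\,\frac{u}{\ty-\tx}\Big|_{t=t_{n+1}} .
\end{equation}
We let $t_{n+1}$ be the first time $t\ge t_n+M\log\mu$ at which $|\ty-\tx|\ge\eps$, if there is one. To allow this explicit waiting time we track the combined error
\[
\cE_n=|\s_n-\s|+|\tU(t_n)-U(t_n)| .
\]

\begin{Thm}\label{thm:old}
There is $C_1=C_1(M)$ such that, for $0<\eps\le1$ and $\mu\ge C_1/\eps$, every update satisfies $\s_{n+1}>0$ and
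\[
\cE_{n+1}\le\frac{C}{\mu\eps}\,\cE_n\le\frac12\,\cE_n .
\]
If $U$ does not converge to an equilibrium, then $\ell:=\limsup_{t\to\infty}|y-x|>0$. In that case, for $\eps\le\ell/2$, there are infinitely many updates and $\s_n\to\s$. If $U$ converges to an equilibrium, there are only finitely many updates.
\end{Thm}

Thus the gain needed for \eqref{def:old} drops from order $\eps^{-2}$ to order $\eps^{-1}$. Moreover, the non-degeneracy hypothesis can be met indefinitely exactly when $U$ does not converge to an equilibrium. This is consistent with the failures seen numerically in \cite{Source} at stable fixed points. Theorem \ref{thm:main} covers those solutions too, unless they lie in $Z$.

\section{Proofs of the main results}\label{sect:proofs}

\subsection{A priori estimates}
Solutions of \eqref{eq:Lor} are real analytic, and
\[
\frac12\frac{d}{dt}\big[x^2+y^2+(z-\rho-\s)^2\big]\le-\s x^2-y^2-\frac\be2(z-\rho-\s)^2+\frac\be2(\rho+\s)^2 .
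\]
Hence \eqref{cond:M} gives $|U|+|\dot U|+|\ddot U|\le C$ for all $t\ge0$. Put
\[
\cP=[1/(2M),2M]^3,\qquad \alpha=1/(4M),\qquad N=|\tU-U| .
\]
Subtracting \eqref{eq:Lor} from \eqref{eq:ng} gives
\begin{equation}\label{eq:diff}
\begin{aligned}
\dot u&=(y-x)\De\s+\st v-(\mu+\st)u+\mu(\xi-x),\\
\dot v&=x\De\rho+(\rt-z)u-v-\tx w,\\
\dot w&=-z\De\be+yu+\tx v-\bt w .
\end{aligned}
\end{equation}
The next lemma refines the energy estimates of \cite[Section 4.1]{Source}.

\begin{Lem}\label{lem:energy}
Let $\mu\ge C$ with $C$ large, let $\tth$ be piecewise constant with values in $\cP$, and let $|\xi-x|\le\de$. Then for $t\ge t'$,
\begin{equation}\label{est:N}
N(t)\le e^{-\alpha(t-t')}N(t')+\int_{t'}^te^{-\alpha(t-\tau)}\big(C|\De\theta(\tau)|+\mu\de\big)\,d\tau .
\end{equation}
Suppose also that $\tth$ is constant, $\xi=x$, $|u(0)|\le3M$ and $\cE:=|\De\theta|+N(0)\le\mu$. Then
\begin{equation}\label{est:u}
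|u(t)|\le|u(0)|e^{-\mu t}+\frac{C\cE}{\mu},\qquad
|\dot u(t)|\le C\big(\cE+\mu|u(0)|\big)e^{-\mu t}+\frac{C\cE}{\mu}.
\end{equation}
\end{Lem}

\begin{proof}
Take the scalar product of \eqref{eq:diff} with $(u,v,w)$. The terms containing $\tx$ cancel, and $\min\{1,\bt\}\ge2\alpha$. Therefore
\[
\tfrac12\tfrac{d}{dt}N^2\le-\mu u^2-2\alpha(v^2+w^2)+C|u|(|v|+|w|)+(C|\De\theta|+\mu\de)N .
\]
For $\mu\ge C$, Young's inequality bounds the first three terms by $-\alpha N^2$, and \eqref{est:N} follows.

Under the additional assumptions, \eqref{est:N} gives $N\le C\cE$. Hence $|\dot u+(\mu+\st)u|\le C\cE$, which yields the bound on $u$. In particular $|\tx|\le C$, so $|\dot v|\le C\cE$. Differentiating the first equation of \eqref{eq:diff} now gives
\[
|\ddot u+(\mu+\st)\dot u|=|(\dot y-\dot x)\De\s+\st\dot v|\le C\cE .
\]
Since $|\dot u(0)|\le C\cE+\mu|u(0)|$, the bound on $\dot u$ follows.
\end{proof}

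The next two lemmas concern a window $I=[0,T]$ and the weight $\chi(t)=t^2(T-t)^2$.

\begin{Lem}\label{lem:kernel}
For continuous $\psi$ we have
\[
\|\Pi J^2\psi\|+\|\Pi J^3\psi\|\le C\int_It|\psi|\,dt,\qquad \|\Pi J^3\psi\|\le C\int_I\chi|\psi|\,dt .
\]
\end{Lem}

\begin{proof}
For $k=2,3$ we have $(k-1)!\,J^k\psi(t)=\int_I(t-\tau)_+^{k-1}\psi(\tau)\,d\tau$. As a function of $t$, the kernel is bounded by $(T-\tau)^{k-1}$. Up to a polynomial of degree at most two, it equals $\pm(\tau-t)_+^{k-1}$, which is bounded by $\tau^{k-1}$. Its image under $\Pi$ therefore has norm at most $C\min\{\tau,T-\tau\}^{k-1}$. Both bounds follow from Minkowski's inequality.
\end{proof}

For $\zeta\in\R^2$, let $(p,q)$ solve the homogeneous form of \eqref{eq:dr},
\[
\dot p=-p-\xi q,\qquad \dot q=\xi p-\bt q,\qquad (p,q)(0)=\zeta,
\]
and define $A_\xi\zeta=Jp\in L^2(I)$.

\begin{Lem}\label{lem:obs}
For $\tth\in\cP$ and $\zeta\in\R^2$ we have $\|A_x\zeta\|\ge c\,|\zeta|\int_I\chi x^2$.
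\end{Lem}

\begin{proof}
Let $V=A_x\zeta$. Integration by parts in Duhamel's formula gives
\[
q(t)=e^{-\bt t}q(0)+x(t)V(t)-\int_0^te^{-\bt(t-\tau)}(\bt x+\dot x)V\,d\tau ,
\]
so $\|q-e^{-\bt t}q(0)\|\le C\|V\|$. Multiply $\ddot V+\dot V+xq=0$ by a function $\varphi$ with $\varphi(T)=\dot\varphi(T)=0$ and integrate. Since $V(0)=0$, we obtain
\[
\varphi(0)p(0)-\int_I\varphi xq=\int_I(\ddot\varphi-\dot\varphi)V .
\]
Consequently
\[
\Big|\varphi(0)p(0)-q(0)\int_I\varphi xe^{-\bt t}\,dt\Big|\le C\|\varphi\|_{C^2}\|V\| .
\]
The choice $\varphi=\chi x$ gives $|q(0)|\int_I\chi x^2\le C\|V\|$. The choice $\varphi=(T-t)^2$ gives $|p(0)|\le C(\|V\|+|q(0)|)$. As $\int_I\chi x^2\le C$, the lemma follows.
\end{proof}

\begin{Lem}\label{lem:omega}
If $U$ does not converge to an equilibrium, then its $\omega$-limit set contains a point outside $Z$.
\end{Lem}

\begin{proof}
The $\omega$-limit set is compact, connected, and invariant in both time directions. A nonzero point of the $z$-axis has an unbounded backward orbit. So an $\omega$-limit set contained in $Z$ consists of equilibria. There are at most three of these, so it is a single equilibrium.
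\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
The idea is that a linear relation would place the orbit on a rational curve, and that \eqref{eq:r} admits no such curve.

By analyticity, $x$ is nonconstant on every interval. Suppose that $F_1,\dots,F_4$ are dependent on some interval, and shrink it so that $x\ne0$ there. Dividing \eqref{def:F} by $2X$, we obtain
\begin{equation}\label{eq:rel}
a_1(\dot r+X)+a_2(\dot r+r^2)+a_3r+a_4=0
\end{equation}
with real coefficients that are not all zero.

\smallskip
\emph{Step 1: $r$ is not constant.} If it were, \eqref{eq:r} would read
\[
(r+\s)X=\kappa-\be r^2-\be(\s+1)r .
\]
Since $X$ is not constant, this forces $r=-\s$ and $\kappa=-\be\s$. The latter means $\rho=0$, which is excluded.

It follows that $(a_1,a_2)\ne(0,0)$. It also follows that a rational function of $r$ which vanishes along the solution vanishes identically.

\smallskip
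\emph{Step 2: $X$ is a rational function of $r$.} If $a_1+a_2=0$, then \eqref{eq:rel} expresses $X$ as a quadratic polynomial in $r$. Otherwise normalize $a_1+a_2=1$ and put $P(r)=a_2r^2+a_3r+a_4$. Then
\[
\dot r=-a_1X-P(r),\qquad \ddot r=-2a_1rX-(2a_2r+a_3)\dot r .
\]
Substitution in \eqref{eq:r} gives
\[
\big[(1-2a_1-2a_1^2)r+\s-a_1(\gamma-a_3)\big]X=(2a_1r+\gamma-a_3)P(r)-\be r^2-\be(\s+1)r+\kappa .
\]
The coefficient of $r^3$ on the right is $2a_1(1-a_1)$. If the bracket were the zero polynomial, the right side would be zero too. We would then have both $1-2a_1-2a_1^2=0$ and $a_1(1-a_1)=0$, which is impossible.

In either case, therefore, $X=R(r)$ for a nonconstant real rational function $R$. Its degree $d$, meaning the degree of the numerator minus that of the denominator, satisfies $d\ge-1$.

From $\dot X=2rX$ we get $\dot r=S(r)$, where $S=2rR/R'$. Equations \eqref{eq:r} and \eqref{eq:rel} become identities between rational functions:
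\begin{gather}
SS'+(2r+\gamma)S+(r+\s)R+\be r^2+\be(\s+1)r-\kappa=0,\label{eq:A}\\
(a_1+a_2)S+a_1R+a_2r^2+a_3r+a_4=0 .\label{eq:B}
\end{gather}

\smallskip
\emph{Step 3: behavior as $r\to\infty$.} If $d=0$, then $S$ has degree at least $3$. In that case $SS'$ has larger degree than every other term of \eqref{eq:A}, which is impossible. So $d\ne0$, and
\[
S=\frac2dr^2+O(r),\qquad SS'+2rS=\frac{4(d+2)}{d^2}r^3+O(r^2).
\]
The coefficient of $r^3$ is nonzero because $d\ge-1$, and only $(r+\s)R$ can cancel it. Hence $d=2$, $S=r^2+O(r)$ and $R=-4r^2+O(r)$. The coefficient of $r^2$ in \eqref{eq:B} now gives $2a_2=3a_1$. In particular $a_1\ne0$ and $a_1+a_2\ne0$.

\smallskip
\emph{Step 4: the contradiction.} By \eqref{eq:B}, $R$ and $S$ have the same poles in $\mathbb C$. But $S=2rR/R'$ vanishes at each pole of $R$. Thus both are polynomials.

The quadratic $R$ has leading coefficient $-4$ and takes positive values, because $X>0$. So $R$ is positive at the zero of $R'$. Since $S$ has no pole there, this zero is $r=0$. Therefore
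\[
R=4(k^2-r^2),\qquad S=r^2-k^2
\]
for some $k>0$. Then $SS'+2rS+rR=0$, and \eqref{eq:A} reduces to
\[
\gamma S+\s R+\be r^2+\be(\s+1)r-\kappa=0 .
\]
The coefficient of $r$ is $\be(\s+1)>0$. This contradiction proves the linear independence.

\smallskip
If $\sum_{j}\lambda_jb_j^*=0$, then $J^3\sum_j\lambda_jF_j$ is a polynomial of degree at most two. Differentiating three times gives $\sum_j\lambda_jF_j=0$, so $\lambda=0$. Hence $s^*(I)>0$.

Finally, two solutions with the same nonconstant $x$ on an interval have the same $\Theta$ by \eqref{eq:F}, and hence the same $\theta$. The first two equations of \eqref{eq:Lor} then determine $y$ and $z$ at any time in that interval where $x\ne0$. This determines $U$. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:samples}}
Both theorems follow from an estimate for a single sweep.

\begin{Prop}\label{prop:sweep}
There is $C_0=C_0(M,T)$ such that, for $0<\eps\le1$ and $\mu\ge C_0\eps^{-3/2}$, there is $\de_*=\de_*(M,T,\eps,\mu)\in(0,1]$ with the following property. Consider a sweep of any window $I$ with $\tth\in\cP$ and $\sup_I|\xi-x|\le\de\le\de_*$.
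\begin{enumerate}
\item[(a)] If $s\ge\eps$, then $s^*(I)\ge3\eps/4$. If $s^*(I)\ge2\eps$, then $s\ge\eps$.
\item[(b)] If $s^*(I)\ge3\eps/4$, then $\hat\theta\in\cP$ and
\begin{equation}\label{est:sweep}
|\hat\theta-\theta|\le\frac{C}{\mu^2\eps^3}|\De\theta|^2+K\de\le\frac14|\De\theta|+K\de .
\end{equation}
Moreover, the initial state used in \emph{(S2)} is within $C(|\De\theta|+\de)/\eps$ of the true one.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $s\le\|b_4\|$, $s^*(I)\le\|b_4^*\|$ and $\|b_4-b_4^*\|\le C\de$. So, for small $\de_*$, each hypothesis in (a) and (b) implies $\|b_4^*\|\ge\eps/2$. We assume this from now on. Lemma \ref{lem:kernel} then gives $\int_I\chi x^2\ge c\eps$.

\emph{The initial state.} The operators $A_\xi$ and $A_x$ differ by at most $C\de$ in norm. By Lemma \ref{lem:obs}, for small $\de_*$,
\begin{equation}\label{est:A}
\|A_\xi\zeta\|\ge c\eps|\zeta|\qquad(\zeta\in\R^2).
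\end{equation}
The solution of \eqref{eq:dr} with the true initial values $(y(0),z(0))$ stays within $C(|\De\theta|+\de)$ of $(y,z)$ on $I$. Since $x-x(0)-\s J(y-x)=0$, its residual $\psi$ in (S1) satisfies $\|\psi\|\le C(|\De\theta|+\de)$. Changing the initial values by $\zeta$ changes the residual to $\psi-\st A_\xi\zeta$. For the minimizer, $\st A_\xi\zeta$ is an orthogonal projection of $\psi$. By \eqref{est:A}, $|\zeta|\le C(|\De\theta|+\de)/\eps$, which proves the last assertion of (b).

\emph{The regressors for exact data.} Let $\xi=x$. In (S2) we have $u(0)=0$ and $\cE\le C|\De\theta|/\eps\le\mu$, provided $C_0$ is large. By \eqref{est:u},
\[
\int_It\,\dot u^2\,dt\le\frac{C\cE^2}{\mu^2}\le\frac{C|\De\theta|^2}{\mu^2\eps^2}.
\]
By \eqref{def:b} and \eqref{eq:Qdot}, each $b_j-b_j^*$ is a fixed linear combination of $\Pi J^2\dot u^2$ and $\Pi J^3\dot u^2$. Lemma \ref{lem:kernel} therefore bounds $\|b_j-b_j^*\|$ by $C|\De\theta|^2/(\mu^2\eps^2)$.

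\emph{The regressors for perturbed data.} Compare the sweeps with data $\xi$ and $x$ and the same $\tth$. By \eqref{est:A}, both least-squares problems in (S1) have full rank uniformly, so their minimizers differ by at most $K\de$. The two solutions in (S2) are bounded by $K$, by \eqref{est:N}. By Gr\"onwall's inequality they differ by at most $K\de$ on $I$. Formulas \eqref{def:Q} and \eqref{def:b} involve only products and integrals of these solutions and of the data. Hence
\begin{equation}\label{est:D}
D:=\max_{0\le j\le4}\|b_j-b_j^*\|\le\frac{C|\De\theta|^2}{\mu^2\eps^2}+K\de .
\end{equation}

\emph{Conclusion.} Since $|\De\theta|\le C$, we have $D/\eps\le C/C_0^2+K\de_*/\eps$. We can make this smaller than any given constant by choosing first $C_0$ and then $\de_*$. In particular $|s-s^*(I)|\le2D\le\eps/4$, which proves (a).

In case (b) we have $s\ge\eps/2$. The function $\sum_j(\Theta_j-\lambda_j)b_j$ is the orthogonal projection of $b_0+\sum_j\Theta_jb_j$ onto the span of $b_1,\dots,b_4$. By \eqref{eq:bstar},
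\[
\frac\eps2|\lambda-\Theta|\le\Big\|b_0+\sum_{j=1}^4\Theta_jb_j\Big\|\le CD .
\]
The map \eqref{def:update} sends $\Theta$ to $\theta$, and it is Lipschitz with constant $C$ on a ball of radius $c$ about $\Theta$. As $D/\eps$ is small, we get $|\hat\theta-\theta|\le CD/\eps\le1/(2M)$. Thus $\hat\theta\in\cP$, and \eqref{est:D} gives the first inequality in \eqref{est:sweep}. For the second, enlarge $C_0$ so that the coefficient $\Lambda=C/(\mu^2\eps^3)$ in \eqref{est:sweep} satisfies $\Lambda\operatorname{diam}\cP\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:sweep} inductively. Every accepted window has $s^*\ge3\eps/4$, so $\theta_n\in\cP$ for all $n$. The window $I_m$ is accepted by \eqref{cond:mu}. Hence \eqref{est:sweep} applies at every step $n\ge m$, whether the window used is new or stored. Write $p_n=|\theta_n-\theta|$.

(i) For $\de=0$ we have $p_{n+1}\le\Lambda p_n^2$ and $\Lambda p_m\le1/4$. Therefore
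\[
p_{m+k}\le p_m(\Lambda p_m)^{2^k-1}\le C\,2^{-2^k}.
\]
By \eqref{est:N} we have $N(mT)\le C$. A second application of \eqref{est:N} gives, for $t\ge mT$,
\[
e^{\alpha(t-mT)}N(t)\le C+C\sum_{k\ge0}e^{\alpha(k+1)T}2^{-2^k}\le C .
\]

(ii) Here $p_{n+1}\le p_n/4+K\de$, so $\limsup p_n\le K\de$. Then \eqref{est:N} gives $\limsup N\le K\de$.

(iii) The number $s^*(I_n)$ is a continuous function of $U(nT)$, and by Theorem \ref{thm:rank} this function is positive outside $Z$. By Lemma \ref{lem:omega} there are times $\tau_k\to\infty$ such that $U(\tau_k)$ tends to a point outside $Z$. Let $n_k=\lfloor\tau_k/T\rfloor$. Along a subsequence, $U(n_kT)$ converges to a point whose forward orbit contains that limit. Since $Z$ is invariant, this point also lies outside $Z$. Thus $\limsup s^*(I_n)>0$.

For $\eps$ as stated, Proposition \ref{prop:sweep} shows that infinitely many windows are accepted, and that each acceptance divides the error by at least four.
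\end{proof}

\begin{Rmk}\label{rmk:free}
The tuning can be avoided altogether. Let $x$ be nonconstant and $\xi=x$, and fix any $\theta_0\in(0,\infty)^3$. Let $\theta^{(k)}$ be the result of $k$ successive sweeps of $I_0$, starting from $\theta_0$, with $\mu=k$. For all large $k$, Proposition \ref{prop:sweep}(b) applies with $\eps=\min\{1,s^*(I_0)\}$, and so $|\theta^{(k)}-\theta|\le C2^{-2^k}$. Neither $M$ nor $\eps$ enters the definition of $\theta^{(k)}$.
\end{Rmk}

\begin{proof}[Proof of Theorem \ref{thm:samples}]
Put $p_k=|\theta_k-\theta|$ and $\de_k=\sup_{I_0}|\xi_k-x|$. Recall that $\sup|\psi-L\psi|\le\frac18h^2\sup|\ddot\psi|$, so $\de_0\le Ch^2$.

Suppose that $\theta_k\in\cP$ and $\de_k\le\de_*$. By Proposition \ref{prop:sweep}(b), $\theta_{k+1}\in\cP$. Also, the parameters and initial state that define $x_k$ are within $K(p_k+\de_k)$ of the true ones. They range over a compact set, so smooth dependence for \eqref{eq:Lor} gives $\|x_k-x\|_{C^2(I_0)}\le K(p_k+\de_k)$. Moreover,
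\[
\xi_{k+1}-x=(x_k-x)-L(x_k-x).
\]
Hence, with one fixed $K\ge1$,
\[
p_{k+1}\le\tfrac14p_k+K\de_k,\qquad \de_{k+1}\le Kh^2(p_k+\de_k).
\]
For small $h$ we get $\de_{k+1}\le\de_*$, so the induction continues. If also $16K^2h^2\le1$, then
\[
p_{k+1}+4K\de_{k+1}\le\tfrac12(p_k+4K\de_k),
\]
which proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:old}}
Assume inductively that $\s_n\in[1/(2M),2M]$ and $\cE_n\le3M$, as holds for $n=0$. Translate $t_n$ to $0$. For large $C_1$, the bounds \eqref{est:u} hold until the next update, with $\cE=\cE_n$.

Let $W=(v^2+w^2)^{1/2}$. Since $\De\rho=\De\be=0$, \eqref{eq:diff} gives $\dot W\le-W/M+C|u|$. Together with \eqref{est:u}, this yields
\[
W(t)\le\cE_ne^{-t/M}+C\cE_n/\mu .
\]
For $t\ge M\log\mu$ we have $e^{-t/M}\le\mu^{-1}$ and $e^{-\mu t}\le\mu^{-2}$. From that time until the next update, therefore,
\begin{equation}\label{est:late}
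N+|\dot u|\le C\cE_n/\mu .
\end{equation}

As in \cite[Section 4.2]{Source}, we write $\dot u=(\ty-\tx)\De\s+\s(v-u)-\mu u$. Then \eqref{def:old} becomes
\[
\s_{n+1}-\s=\frac{\dot u-\s(v-u)}{\ty-\tx}\Big|_{t=t_{n+1}^-}.
\]
By \eqref{est:late}, $\cE_{n+1}\le C\cE_n/(\mu\eps)$. For large $C_1$ this is at most $\min\{\cE_n/2,1/(2M)\}$, which closes the induction.

After enlarging $C_1$, \eqref{est:late} also shows that $|(\ty-\tx)-(y-x)|\le\eps/2$ whenever the waiting time has elapsed. So if $\eps\le\ell/2$, a further update always occurs. If $U$ converges to an equilibrium, then $y-x\to0$, and no update occurs at large times.

It remains to show that $\ell=0$ forces convergence to an equilibrium. If $\ell=0$, then $y=x$ on the $\omega$-limit set. Hence $x$ is constant on every orbit in that set, so the set lies in $Z$. Lemma \ref{lem:omega} completes the proof. \qed

\section{Conclusion}\label{sect:conc}

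For the Lorenz system with positive parameters, observations of $x$ determine the parameters and the state exactly when $x$ is not constant. In every such case, nudging combined with two small least-squares problems recovers them. The non-degeneracy needed for convergence follows from the equations and does not have to be assumed.

Some questions remain. We have not optimized or evaluated the constants in Theorem \ref{thm:main}, and we report no numerical experiments. The noise in Theorem \ref{thm:main}(ii) is bounded and small, and the samples in Theorem \ref{thm:samples} are closely spaced, so stochastic forcing and widely spaced samples are not covered. We have also not treated observations of $y$ alone or of $z$ alone. The same approach to those cases would require a replacement for the identity \eqref{eq:F} and for Theorem \ref{thm:rank}.

\begin{thebibliography}{99}

\bibitem{ABH} M. J. Ahmad, A. Biswas and K. Hoffman, \emph{A data-assimilation-augmented optimization framework for parameter estimation in dynamical systems}, arXiv:2606.29291 (2026).

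\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.

\bibitem{BR} P. J. Bickel and Y. Ritov, \emph{Estimating integrated squared density derivatives: sharp best order of convergence estimates}, Sankhy\=a Ser. A 50 (1988), 381--393.

\bibitem{BH} A. Biswas and J. Hudson, \emph{Determining the viscosity of the Navier--Stokes equations from observations of finitely many modes}, arXiv:2211.15772 (2022).

\bibitem{CHL} E. Carlson, J. Hudson and A. Larios, \emph{Parameter recovery for the 2 dimensional Navier--Stokes equations via continuous data assimilation}, SIAM J. Sci. Comput. 42 (2020), A250--A270.

\bibitem{Source} E. Carlson, J. Hudson, A. Larios, V. R. Martinez, E. Ng and J. P. Whitehead, \emph{Dynamically learning the parameters of a chaotic system using partial observations}, arXiv:2108.08354 (2021).

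\bibitem{HAL} \emph{Chaotic excitation-based convergence analysis of an adaptive observer for Lorenz system}, HAL open archive, hal-00620467.

\bibitem{CJ} G. Chowdhary and E. Johnson, \emph{Concurrent learning for convergence in adaptive control without persistency of excitation}, Proc. 49th IEEE Conference on Decision and Control (2010).

\bibitem{HOT} K. Hayden, E. Olson and E. S. Titi, \emph{Discrete data assimilation in the Lorenz and 2D Navier--Stokes equations}, Physica D 240 (2011), 1416--1425.

\bibitem{LTK} Y. Liu, W. Tang and L. Kocarev, \emph{An adaptive observer design for auto-synchronization of Lorenz system}, Internat. J. Bifur. Chaos 18 (2008), 2415--2423.

\bibitem{LG} L. Ljung and T. Glad, \emph{On global identifiability for arbitrary model parametrizations}, Automatica 30 (1994), 265--276.

\bibitem{Lorenz} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. 20 (1963), 130--141.

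\bibitem{LPZ} A. Lor\'ia, E. Panteley and A. Zavala-R\'io, \emph{Adaptive observers with persistency of excitation for synchronization of chaotic systems}, IEEE Trans. Circuits Syst. I 56 (2009), 2703--2716.

\bibitem{Martinez} V. R. Martinez, \emph{Convergence analysis of a viscosity parameter recovery algorithm for the 2D Navier--Stokes equations}, arXiv:2110.11568 (2021).

\bibitem{MMW} V. R. Martinez, J. Murri and J. P. Whitehead, \emph{Relaxation-based schemes for on-the-fly parameter estimation in dissipative dynamical systems}, arXiv:2408.14296 (2024).

\bibitem{MSW} V. R. Martinez, S. Strikwerda and X. Wan, \emph{Excitation and identifiability in the 2D Navier--Stokes equations}, arXiv:2609.31230 (2026).

\bibitem{NW} J. Newey and J. P. Whitehead, \emph{Asymptotic approximation of sensitivities in finite dimensional continuous data assimilation with application to parameter estimation}, arXiv:2610.02686 (2026).

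\bibitem{NWC} J. Newey, J. P. Whitehead and E. Carlson, \emph{Model discovery on the fly using continuous data assimilation}, arXiv:2411.13561 (2024).

\bibitem{Shinbrot} M. Shinbrot, \emph{On the analysis of linear and nonlinear systems}, Trans. ASME 79 (1957), 547--552.

\bibitem{SKP} T. Stojanovski, L. Kocarev and U. Parlitz, \emph{A simple method to reveal the parameters of the Lorenz system}, Internat. J. Bifur. Chaos 6 (1996), 2645--2652.

\end{thebibliography}

\end{document}
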